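# Deciding substitution lemmas for (nameless) dummies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far reasoning about De Bruijn substitution can be automated, for any finite binding signature with an operation of at least two arguments. We prove that validity of substitution identities is coNP-complete, in a language with symbolic indices, arbitrary renamings, and variadic binders. It stays decidable under equational hypotheses built from renamings. We then settle the matching problem for the untyped σ-calculus. Matching is decidable when all unknowns are terms. With a single unknown substitution it is undecidable, even for one fixed pattern.

## 1. Introduction

In this paper we ask which parts of reasoning about De Bruijn's representation [dB72] can be left to a machine.

Hirschowitz, Hirschowitz, Lafont, and Maggesi [HHLM24] characterise this representation by a universal property: the terms over a binding signature $S$ form the initial De Bruijn $S$-algebra. Substitution acts on one infinite context and obeys a handful of equations. They recall the representation's reputation for burdening human reasoning, and suggest combining their theory with the decision procedure of Autosubst [STS15]. This raises the question of how much of the burden is decidable at all.

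The burden consists of three tasks.

- **Proving identities.** Writing $x\{k:=y\}$ for the substitution of $y$ for the index $k$, a typical one is
$$x\{k:=y\}\{k+n:=z\}\;=\;x\{k+n+1:=z\}\{k:=y\{n:=z\}\}.\tag{1}$$
- **Using equations.** For instance, one deduces that two terms are equal from the equality of their shifts.
- **Applying a lemma.** One must instantiate the lemma so that its conclusion equals the goal, up to the laws of substitution. This is a matching problem.

The existing theory covers part of the first task. Schäfer, Smolka, and Tebbi [SST15] decide the identities between $\lambda$-terms that can be written in the σ-calculus [ACCL91]. That language has no variables for numbers or renamings, so it cannot express (1). As for the third task, Dowek [Dow] conjectured that σ-matching is decidable, and the problem has recently received renewed attention [GS26, LBS26].

### 1.1. Overview

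We work in a language where a substitution is any expression $i\mapsto e$. The body $e$ may use linear arithmetic, case distinctions, unknown functions on $\mathbb N$, and unknown families of terms. The usual shifting and substitution operators are all definable in it. We prove the following.

- An identity holds for terms iff it holds in all De Bruijn $S$-algebras, finitary or not (Theorem 3.4). Deciding whether it does is coNP-complete (Theorem 4.3).
- Validity remains decidable under hypotheses that equate terms built with renamings (Theorem 5.3). This covers scoping conditions and injectivity lemmas.
- σ-matching is decidable when all unknowns are terms (Theorem 6.8).
- There is a pattern, with exactly one substitution unknown, whose set of instances is not recursive (Theorem 7.4).

The proofs rest on one algebra of infinitely branching trees, in which an unknown term is a node with one child for each index. A difference between two trees is visible along a single branch, which makes identities easy. Matching against such a node, however, constrains a substitution at infinitely many indices at once. This is enough to ask whether an element of a group survives in a finite quotient.

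The last result shows a cost of the infinite context. Over contexts of fixed finite length, an unknown substitution is a tuple of unknown terms, and one is in the decidable setting of second-order matching [HL78].

### 1.2. Plan of the paper

In §2 we recall De Bruijn algebras and introduce our language. In §3 we construct the generic algebra and prove completeness. We decide identities in §4 and add hypotheses in §5. We treat matching with term unknowns in §6, and with a substitution unknown in §7. We conclude in §8.

### 1.3. Related work

**Identities.** The closest result is [SST15], which also gives a finite axiomatisation. Theorem 3.4 extends its completeness argument, by separating valuations, to our signatures and language. Autosubst 2 [SSK19, Sta20] supports renamings and variadic binders, but we know of no completeness theorem for these features. The machine of §4 is an environment machine with depth counters, in the spirit of the suspension calculus [NW98].

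**Unification and matching.** Dowek [Dow] proves that σ-unification is undecidable. His note, and hence his conjecture on matching, is set in the simply-typed calculus. We treat the untyped calculus underlying Autosubst, and make no claim about the typed one. George and Stark [GS26] are developing a matching tactic for Autosubst, a feature requested by Lennon-Bertrand and Saurin [LBS26].

In §5 we solve for shapes before leaves, as in structural subtyping [KR03]. For concrete injective renamings, the problem is that of pattern unification [Mil91]. In §6 we use imitation and projection [HL78], and a reduction to interpolation problems as in [Pad00].

**Groups.** The source of undecidability is Slobodskoi's theorem [Slo81], in the form given by Bridson and Wilton [BW15]. To get down to one unknown, we adapt the sparse wreath product construction of Neumann and Neumann [NN59].

### 1.4. General notation

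We write $\bar m$ for a finite tuple. A **position** in a tree is a finite sequence $\pi$ of child numbers, and $t|_\pi$ is the subtree of $t$ at $\pi$. The **height** of a tree is the supremum of the lengths of its positions. A relation on $\mathbb N$ is **Presburger** if it is first-order definable in $(\mathbb N,+,\le)$. The theory of this structure is decidable [Pre29].

## 2. De Bruijn algebras and expressions

In this section, we recall the setting of [HHLM24], and then define the formulas that we want to decide.

### 2.1. Signatures and algebras

**Definition 2.1.** An **affine signature** consists of finitely many symbols $o$. Each has a number $k$ of parameters, a number $p$ of arguments, and affine maps $b_{o,1},\dots,b_{o,p}\colon\mathbb N^k\to\mathbb N$ with coefficients in $\mathbb N$. It stands for the binding signature with one **operation** $o_{\bar m}$ for each $\bar m\in\mathbb N^k$, whose $j$th argument binds $b_{o,j}(\bar m)$ variables.

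Finite binding signatures are the case $k=0$. A variadic abstraction has $k=p=1$ and $b_{o,1}(m)=m$. **We fix an affine signature $S$ in which some symbol has at least two arguments.** When parameters do not matter, we write $o$ for an operation, and $n_j$ for the number of variables bound by its $j$th argument.

**Definition 2.2** ([HHLM24, §2]). A **De Bruijn $S$-algebra** is a set $X$ with variables $v\colon\mathbb N\to X$, a substitution $t[\sigma]$ for $t\in X$ and $\sigma\colon\mathbb N\to X$, and a map $X^p\to X$ for each operation, such that
$$t[\sigma][\tau]=t[\sigma;\tau],\qquad v(n)[\sigma]=\sigma(n),\qquad t[v]=t,$$
$$o(t_1,\dots,t_p)[\sigma]=o(t_1[\Uparrow^{n_1}\sigma],\dots,t_p[\Uparrow^{n_p}\sigma]).$$
Here $(\sigma;\tau)(i)=\sigma(i)[\tau]$ and ${\uparrow^n}(i)=v(i+n)$. The assignment $\Uparrow^n\sigma$ sends $i<n$ to $v(i)$, and $i\ge n$ to $\sigma(i-n)[\uparrow^n]$.

A **renaming** is an assignment $i\mapsto v(f(i))$, which we identify with $f\colon\mathbb N\to\mathbb N$.

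The initial algebra $\mathrm{DB}$ consists of the finite trees built from variables and operations [HHLM24, §3]. Consider a leaf $v(m)$ lying under $d$ bound variables. It is **bound** if $m<d$, and is otherwise an occurrence of the **free variable** $i=m-d$. Substitution replaces each such occurrence by $\sigma(i)[\uparrow^d]$. We use two consequences of this description.

- **(S1)** The tree $t[\sigma]$ depends only on the values $\sigma(i)$ for $i$ free in $t$. For each such $i$, some $\sigma(i)[\uparrow^d]$ is a subtree of $t[\sigma]$.
- **(S2)** Non-variable nodes of $t$ stay in place in $t[\sigma]$. A renaming only changes the numbers at the free leaves, and an injective renaming acts injectively on trees.

**Notation 2.3.** Fix an operation $o_*$ with $p\ge2$ arguments, and put
$$t*u=o_*(t[\uparrow^{n_1}],u[\uparrow^{n_2}],\dots,u[\uparrow^{n_p}]).$$
Since ${\uparrow^n};{\Uparrow^n\sigma}=\sigma;{\uparrow^n}$, we have $(t*u)[\sigma]=t[\sigma]*u[\sigma]$. By (S2), $t*u$ determines $t$ and $u$. We write $\langle t_1,\dots,t_r\rangle$ for $t_1*(t_2*(\cdots*t_r))$, where $r\ge1$.

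### 2.2. Expressions and clauses

We use number variables $n,i$, **function variables** $\xi$, and **metavariables** $\alpha$. The last two kinds come with an arity. Nullary metavariables, written $x,y,z$, stand for terms. Unary ones stand for assignments.

**Definition 2.4.** Number expressions, conditions, and **expressions** are generated by
$$
\begin{aligned}
a&::=c\mid n\mid a+a\mid a\mathbin{\dot-}a\mid \xi(\bar a)\mid \mathsf{if}\ \varphi\ \mathsf{then}\ a\ \mathsf{else}\ a\\
\varphi&::=a\le a\mid\neg\varphi\mid\varphi\wedge\varphi\\
e&::=\alpha(\bar a)\mid v(a)\mid o_{\bar a}(e,\dots,e)\mid \mathsf{if}\ \varphi\ \mathsf{then}\ e\ \mathsf{else}\ e\mid e[i\mapsto e],
\end{aligned}
$$
where $c\in\mathbb N$ and $\dot-$ is truncated subtraction. In $e[i\mapsto e']$, the variable $i$ is bound in $e'$.

A **valuation** in an algebra $X$ is a pair $(\nu,\eta)$. The part $\nu$ interprets number and function variables over $\mathbb N$. The part $\eta$ sends each $k$-ary metavariable to a map $\mathbb N^k\to X$. The value $[\![e]\!]_{\nu,\eta}\in X$ is defined in the evident way.

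We call $i\mapsto e$ an **assignment expression**. These are closed under composition, under prepending a term, and under lifting by a number expression:
$$\Uparrow^a s\;=\;i\mapsto\mathsf{if}\ i<a\ \mathsf{then}\ v(i)\ \mathsf{else}\ v(i\mathbin{\dot-}a)[s][\uparrow^a].$$
Assignments $s,s'$ are compared through the equation $v(n)[s]=v(n)[s']$, with $n$ fresh.

**Definition 2.5.** **Renaming expressions** are generated by
$$r::=x\mid v(a)\mid o_{\bar a}(r,\dots,r)\mid\mathsf{if}\ \varphi\ \mathsf{then}\ r\ \mathsf{else}\ r\mid r[i\mapsto v(a)].$$
A **clause** is a formula
$$\varphi\wedge r_1=r_1'\wedge\dots\wedge r_q=r_q'\ \Longrightarrow\ e_1=e_1'\vee\dots\vee e_s=e_s',$$
where the $r_j,r_j'$ are renaming expressions and the $e_j,e_j'$ are arbitrary. It is **plain** if $q=0$. It is **valid** if it holds under all valuations in $\mathrm{DB}$.

**Example 2.6.** Equation (1) is a plain clause, with
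$$x\{k:=y\}=x[i\mapsto\mathsf{if}\ i<k\ \mathsf{then}\ v(i)\ \mathsf{else\ if}\ i=k\ \mathsf{then}\ y[\uparrow^k]\ \mathsf{else}\ v(i\mathbin{\dot-}1)].$$
The renaming $\Uparrow^k\uparrow^n$ is $i\mapsto v(\mathsf{if}\ i<k\ \mathsf{then}\ i\ \mathsf{else}\ i+n)$. So the following are clauses:
$$x[\Uparrow^k\uparrow^n]=y[\Uparrow^k\uparrow^n]\Longrightarrow x=y,\qquad\qquad x[\Uparrow^k\uparrow^1]=x\Longrightarrow x[\Uparrow^k\alpha]=x.$$
The second hypothesis says that all free variables of $x$ are below $k$.

## 3. The generic algebra

In this section, we eliminate the quantification over metavariables from plain clauses.

### 3.1. Infinitely branching trees

**Definition 3.1.** Let $\mathrm G$ be the set of well-founded trees built from variables, operations, and additional nodes $\alpha_{\bar m}(t_0,t_1,\dots)$. There is one such label for each $k$-ary metavariable $\alpha$ and each $\bar m\in\mathbb N^k$. These nodes have children indexed by $\mathbb N$, and bind no variable.

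Substitution on $\mathrm G$ is defined as on $\mathrm{DB}$. In particular, writing $s$ for a sequence of children, we have $\alpha_{\bar m}(s)[\sigma]=\alpha_{\bar m}(s;\sigma)$. The usual inductions, first for renamings and then for all assignments, do not depend on arities being finite. Thus $\mathrm G$ is a De Bruijn $S$-algebra satisfying (S1) and (S2).

The **generic value** $[\![e]\!]_\nu\in\mathrm G$ is obtained by interpreting $\alpha$ as $\bar m\mapsto\alpha_{\bar m}(v(0),v(1),\dots)$. The height of $t[\sigma]$ is at most that of $t$ plus the supremum of those of the $\sigma(i)$. Hence the height of $[\![e]\!]_\nu$ is at most the size $|e|$ of $e$.

**Proposition 3.2.** *Let $\eta$ interpret metavariables in an algebra $X$. Define $h_\eta\colon\mathrm G\to X$ by preserving variables and operations, and by*
$$h_\eta(\alpha_{\bar m}(s))=\eta(\alpha)(\bar m)[h_\eta\circ s].$$
*Then $h_\eta$ preserves substitution, and $h_\eta([\![e]\!]_\nu)=[\![e]\!]_{\nu,\eta}$.*

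*Proof.* Write $h$ for $h_\eta$. We prove $h(t[\sigma])=h(t)[h\circ\sigma]$ by induction on $t$, first for renamings $\sigma$ and then in general. The variable case is left unitality. The case of $\alpha_{\bar m}$ follows from associativity in $X$. The case of an operation needs $h\circ\Uparrow^n\sigma=\Uparrow^n(h\circ\sigma)$. This is immediate for renamings, and follows in general from the result for $\uparrow^n$.

The last claim follows by induction on $e$, using right unitality for metavariables. ∎

### 3.2. Completeness

**Lemma 3.3.** *Given finitely many pairs $t\ne u$ of trees of finite height in $\mathrm G$, there is an interpretation $\eta$ in $\mathrm{DB}$ such that $h_\eta(t)\neq h_\eta(u)$ for each pair.*

*Proof.* Let $D$ bound all the heights. For each pair, choose a shortest position at which the two labels differ. Let $N\ge1$ exceed all entries of these positions. Define
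$$L_0(b)=b,\qquad L_{j+1}(b)=L_j(b)*b,$$
$$C_j(u_0,\dots,u_{N-1})=b*L_j(b)\quad\text{where } b=\langle u_0,\dots,u_{N-1}\rangle.$$
Number the labels $\alpha_{\bar m}$ injectively by integers $j\ge D+2$, and interpret the label numbered $j$ by $C_j(v(0),\dots,v(N-1))$. Then $h=h_\eta$ satisfies
$$h(\alpha_{\bar m}(t_0,t_1,\dots))=C_j(h(t_0),\dots,h(t_{N-1})).$$
Operations and the maps $C_j$ are injective. By induction along the chosen position, it therefore suffices to prove $h(t)\ne h(u)$ when $t,u$ have height at most $D$ and different root labels.

If neither label is a metavariable, this is clear. If both are, with numbers $j\neq j'$, then $b*L_j(b)=b'*L_{j'}(b')$ would give $b=b'$ and $L_j(b)=L_{j'}(b)$. The last two terms have different sizes.

In the remaining case, suppose $h(u)=h(t)=b*L_j(b)$, where the root of $u$ is not a metavariable. Then $u=o_*(u_1,\dots,u_p)$, and $h(u_2)$ is a renaming of $L_j(b)$. Call a node **left-heavy** if it is labelled $o_*$ and its first argument is larger than its second. On the leftmost branch of $h(u_2)$, the nodes at depths $0,\dots,j-2$ are left-heavy.

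The leftmost branch of $u_2$ reaches a node not labelled $o_*$ at some depth less than $D\le j-2$. The image of this node is a variable, or has another operation at its root, or has the form $b'*L_{j'}(b')$. None of these is left-heavy, a contradiction. ∎

**Theorem 3.4.** *For a plain clause $\varphi\Rightarrow\bigvee_j e_j=e_j'$, the following are equivalent.*

1. *It is valid.*
2. *For every $\nu$ satisfying $\varphi$, there is $j$ with $[\![e_j]\!]_\nu=[\![e_j']\!]_\nu$.*
3. *It holds under all valuations in all De Bruijn $S$-algebras.*

*Proof.* If (2) fails at $\nu$, then Lemma 3.3 and Proposition 3.2 give a counterexample in $\mathrm{DB}$. Proposition 3.2 shows that (2) implies (3), and (3) contains (1). ∎

**Remark 3.5.** The assumption on $S$ is needed. Without it, every term has at most one free variable. Write $x(e,e')$ for $x$ with $e,e'$ substituted for the indices $0,1$. Then $x(x(y,y'),x(z,z'))=x(x(y,z),x(y',z'))$ holds in $\mathrm{DB}$ but not in $\mathrm G$.

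## 4. Deciding identities

We now compute generic values one branch at a time.

### 4.1. A machine for one branch

**Definition 4.1.** Fix $\nu$. A **state** is a pair $(e,\kappa)$ of an expression and a stack. A stack entry is $(\uparrow^k,d)$ or $(i\mapsto e',d)$, with $k,d\in\mathbb N$. It denotes the corresponding assignment lifted by $\Uparrow^d$. The **value** of the state is $[\![e]\!]_\nu$ with all entries applied, top first.

The **silent transitions** are the following, where $m$ is the value of $a$.

- A conditional is replaced by the branch that its condition selects.
- $(e[i\mapsto e'],\kappa)$ goes to $(e,(i\mapsto e',0)::\kappa)$.
- $(v(a),(s,d)::\kappa)$ goes to $(v(m),\kappa)$ if $m<d$.
- $(v(a),(\uparrow^k,d)::\kappa)$ goes to $(v(m+k),\kappa)$ if $m\geq d$.
- $(v(a),(i\mapsto e',d)::\kappa)$ goes to $(e'',(\uparrow^d,0)::\kappa)$ if $m\geq d$, where $e''$ is $e'$ with $i$ replaced by the numeral $m-d$.

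These transitions preserve the value, by definition of $\Uparrow^d$. When none applies, the state displays the root label of its value. Writing $\bar m$ for the value of $\bar a$, there are three cases.

- The state is $(v(a),\varepsilon)$, and its value is a variable.
- The state is $(o_{\bar a}(e_1,\dots,e_p),\kappa)$. The root is $o_{\bar m}$. Its $j$th child is the value of $(e_j,\kappa')$, where $\kappa'$ is $\kappa$ with every counter $d$ increased by $b_{o,j}(\bar m)$.
- The state is $(\alpha(\bar a),\kappa)$. The root is $\alpha_{\bar m}$, and its $j$th child is the value of $(v(j),\kappa)$.

Starting from $(e,\varepsilon)$, and alternating silent transitions with moves to a child, we compute the label of $[\![e]\!]_\nu$ at any position. The **trace** of such a run records the kind of each step, the branch taken at each conditional expression, and the argument chosen at each operation. It omits all other numbers.

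**Lemma 4.2.** *Every trace from $(e,\varepsilon)$ has length at most $2|e|$. Given a trace, one can build in polynomial time an existential formula of linear arithmetic, with the function variables as uninterpreted symbols, which says: the run along the position $\bar k$ has this trace, and the label it finally displays has numerical indices $\bar m$.*

*Proof.* Give weight $2$ to each metavariable or substitution node of an expression, and weight $1$ to each other expression node. Give $(\uparrow^k,d)$ weight $1$, and give $(i\mapsto e',d)$ the weight of $e'$ plus $1$. Every silent transition and every move to a child decreases the total weight of the state. This gives the bound.

Once the trace is fixed, so are all states, up to their numerals. Introduce a fresh variable for each number computed. A step makes at most one test and computes $O(|e|)$ numbers. Each of them is given by a number expression of $e$, or by a linear combination of earlier numbers and position entries. Take the conjunction of these definitions and tests. ∎

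### 4.2. The decision procedure

**Theorem 4.3.** *Validity of plain clauses is coNP-complete.*

*Proof.* Two trees differ iff they have different labels at some common position. By Theorem 3.4, a plain clause is therefore invalid iff some $\nu$ satisfies $\varphi$ and each pair $e_j,e_j'$ has such a position.

Guess two traces for each $j$. Conjoin $\varphi$, the formulas of Lemma 4.2 with shared position variables, and the statements that the final labels differ. The result has polynomial size.

Eliminate function symbols by Ackermann's method [Ack54]: name each application, and require equal arguments to give equal results. What remains is an existential formula of linear arithmetic, whose satisfiability is in NP [Pap81].

For hardness, the identity $(\mathsf{if}\ \varphi\ \mathsf{then}\ v(0)\ \mathsf{else}\ v(1))=v(0)$ is valid iff $\varphi$ always holds, and $\varphi$ may encode any propositional formula. ∎

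Taking a disjunction over all traces also gives the following, for use in §6.

**Corollary 4.4.** *Let $e$ contain no function variables. For each length $\ell$ and each symbol (that is, $v$, a symbol of $S$, or a metavariable), the relation "$[\![e]\!]_\nu$ carries this symbol with indices $\bar m$ at position $(k_1,\dots,k_\ell)$" is effectively Presburger in $\nu$, $\bar k$, and $\bar m$.*

Heights are bounded, so equality between subtrees of such values, at variable positions, is effectively Presburger too.

## 5. Hypotheses built from renamings

In this section, we show that the hypotheses of a clause can be solved within our language. Call an equation **flat** if it has the form $y[i\mapsto v(a)]=z[i\mapsto v(a')]$.

**Lemma 5.1.** *From any clause one can compute finitely many clauses with flat hypotheses, which are all valid iff the original one is.*

*Proof.* In a renaming expression, a conditional between expressions never lies in the scope of a bound index. We remove these conditionals by case distinction, adding their conditions to $\varphi$.

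Renamings $i\mapsto v(a)$ are closed under composition and under lifting by number expressions. So the laws of Definition 2.2 let us push them to the leaves. Each side of each hypothesis is then built by operations from leaves $v(a)$ and $x[i\mapsto v(a)]$.

The **outline** of such an expression is the first-order term obtained by erasing parameters and renamings, and replacing each leaf $v(a)$ with a constant $\bullet$. Terms of $\mathrm{DB}$ have ground outlines, which renamings preserve. Hence, if a valuation satisfies the hypotheses, then sending $x$ to the outline of $\eta(x)$ unifies their outlines. If there is no unifier, the clause is valid. Otherwise let $\mu$ be a most general one.

For each $x$ occurring in the hypotheses, build an expression $\hat x$ from $\mu(x)$ as follows.

- Give each operation symbol fresh number variables as parameters.
- Replace each $\bullet$ with $v(n)$, for a fresh $n$.
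- Replace each *occurrence* of a variable with a fresh nullary metavariable.

Substitute $\hat x$ for $x$ throughout the clause. The new clause is an instance of the old one. Conversely, if a valuation satisfies the old hypotheses, then the outline of $\eta(x)$ is an instance of $\mu(x)$. So the valuation extends to one giving $\hat x$ the value $\eta(x)$. The two clauses are thus valid together.

Push renamings to the leaves again. The two sides of each hypothesis now have the same outline, up to the names of variables. Constructors are injective, so the hypothesis splits into equations between numbers, which we add to $\varphi$, and flat equations. ∎

View flat equations as the edges of a graph on metavariables. For a connected component $K$, let $R_K((k_y)_{y\in K})$ be the conjunction of the conditions $a[k_y/i]=a'[k_z/i]$, one for each equation $y[i\mapsto v(a)]=z[i\mapsto v(a')]$ in $K$.

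**Lemma 5.2.** *Fix $\nu$. Terms $(t_y)_{y\in K}$ satisfy the equations of $K$ iff there are a term $M$ and renamings $f_y$ such that $t_y=M[f_y]$ for all $y$, and $R_K((f_y(j))_{y\in K})$ holds for all $j$ free in $M$.*

*Proof.* Given $M$ and the $f_y$, the two sides of each equation are renamings of $M$ that agree on its free variables. They are equal by (S1).

Conversely, by (S2), two terms related by a flat equation differ only in the numbers at their free leaves. Since $K$ is connected, this holds for all the $t_y$. Number the positions of these leaves $0,1,\dots$. Let $M$ be any $t_y$ with its $j$th free leaf changed into an occurrence of the free variable $j$. Let $f_y(j)$ be the free variable occurring at that leaf in $t_y$, and extend $f_y$ arbitrarily. Reading the equations at the $j$th leaf gives $R_K$. ∎

**Theorem 5.3.** *Validity of clauses is decidable.*

*Proof.* By Lemma 5.1 we may assume that the hypotheses are flat. For each component $K$, take a fresh metavariable $z_K$ and fresh unary function variables $(\xi_y)_{y\in K}$. Replace each $y\in K$ with
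$$z_K\big[\,j\mapsto\mathsf{if}\ R_K((\xi_{y'}(j))_{y'\in K})\ \mathsf{then}\ v(\xi_y(j))\ \mathsf{else}\ c_y\,\big].\tag{2}$$
If $S$ has a closed term, let $c_y$ be a fixed one. Otherwise, let $c_y=v(k_y)$ for fresh number variables $k_y$, and add $R_K(\bar k)$ to $\varphi$.

Under any valuation satisfying $\varphi$, the terms (2) solve the equations of $K$. Indeed, after composing with the two renamings of an equation, the two assignments agree at every $j$, in either branch.

Conversely, every solution has the form (2), by Lemma 5.2 and (S1). When there are no closed terms, the term $M$ of that lemma has a free variable, which provides a value for $\bar k$.

We may therefore drop the hypotheses, and apply Theorem 4.3. ∎

**Remark 5.4.** The restriction on hypotheses matters in two ways. With arbitrary substitutions in hypotheses, clauses over the $\lambda$-calculus express second-order unification, which is undecidable [Gol81]. With hypotheses asserting that two renamings agree at *all* indices, they express the word problem for groups.

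## 6. Matching with term unknowns

In this section, we define σ-matching and solve it when no substitution is unknown.

### 6.1. The σ-calculus

**Definition 6.1.** The **σ-terms** and **σ-substitutions** are generated by
$$u::=x\mid v(0)\mid o(u,\dots,u)\mid u[s],\qquad\qquad s::=\alpha\mid\mathrm{id}\mid{\uparrow}\mid u\cdot s\mid s;s.$$
Here $o$ is an operation, $\alpha$ is unary, $\mathrm{id}$ is $v$, $\uparrow$ is $\uparrow^1$, and $u\cdot s$ prepends $u$ to $s$. We write $u\equiv u'$ when $u=u'$ is valid.

A **matching problem** consists of two σ-terms, a **pattern** $p$ and a **target** $t$. Some metavariables of $p$, not occurring in $t$, are declared **unknown**. A **solution** $\theta$ sends each unknown to a σ-term or σ-substitution, according to its sort, so that $p\theta\equiv t$.

By Theorem 3.4, $u\equiv u'$ means $[\![u]\!]=[\![u']\!]$ in $\mathrm G$. For the $\lambda$-calculus, $\equiv$ is also convertibility in the σ-calculus with surjective pairing [SST15].

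**Definition 6.2.** **Presentations** of trees and of sequences of trees are generated by
$$T::=v(n)\mid o(T,\dots,T)\mid x(L)\mid\alpha_n(L),\qquad\qquad L::=T\cdot L\mid v(n..)\mid\alpha_{n..}(L).$$
The **tails** $v(n..)$ and $\alpha_{n..}(L)$ denote the sequences $(v(n+i))_i$ and $(\alpha_{n+i}(L))_i$. A tree or sequence is **regular** if it has a presentation. The **size** of a presentation is its number of constructors, regardless of the indices $n$.

**Lemma 6.3.** *The regular trees and sequences are exactly the generic values of σ-terms and σ-substitutions. Presentations of these values can be computed.*

*Proof.* If $s$ denotes $L$, then $x(L)$, $\alpha_n(L)$, $v(n..)$, and $\alpha_{n..}(L)$ are denoted by $x[s]$, $v(0)[\uparrow^n;\alpha;s]$, $\uparrow^n$, and $\uparrow^n;\alpha;s$. So everything regular is denoted.

For the converse, it suffices to apply a presented sequence $L$ to a presentation, by recursion on the latter. A variable selects an entry of $L$. The tail $v(n..)$ gives $L$ without its first $n$ entries. The tail $\alpha_{n..}(L')$ gives $\alpha_{n..}(L';L)$. The other cases are structural, except that operations require a presentation of ${\Uparrow}L=v(0)\cdot(L;\uparrow)$. This is immediate when $L$ is a renaming, and is then available in general. ∎

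Now fix a matching problem, and a presentation of $[\![t]\!]$, of size $N$. Let $U$ be the set of trees with a presentation of size at most $N$ whose operations and metavariables all occur in the fixed one.

**Lemma 6.4.** *The set $U$ is closed under subtrees. If $u[\uparrow^d]\in U$, then $u\in U$.*

*Proof.* A subtree is presented either by a subpresentation or by an entry of a tail, and an entry is no larger than its tail.

For the second claim, let $f$ be any strictly increasing renaming; these are closed under lifting. We show that a presentation of $u[f]$ yields one of $u$ by changing indices only, and likewise for sequences. We argue by induction on the presentation. By (S2), only tails need attention.

If $f(m_i)=n+i$ for all $i$, then the $m_i$ are consecutive, so they form a tail. If the tail is $\alpha_{n..}(L)$, then the original entries are $\alpha_{n+i}(s_i)$ with $s_i;f=L$. The $s_i$ coincide by (S2), and the induction hypothesis applies to them. ∎

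### 6.2. Interpolation

An **interpolation problem** is a finite, non-empty system $Z[Q_j]=t_j$, in which the sequences $Q_j$ and the trees $t_j$ are given and $Z\in\mathrm G$ is sought.

**Lemma 6.5.** *A solvable interpolation problem with regular data has a regular solution.*

*Proof.* We also prove the analogous statement for systems $Z;Q_j=s_j$, in which $Z$ is a sequence and the $s_j$ are regular sequences. We argue by induction on a bound on the height of $t_1$, or of the entries of $s_1$. At each bound we treat trees first.

Let $Z$ be a tree solution. If it is a variable, it is regular. If its root is an operation, apply the induction hypothesis to each argument, with the $Q_j$ lifted. If its root is a metavariable, apply the induction hypothesis to its sequence of children.

Let $Z$ be a sequence solution. The entries of a tail are pairwise distinct. So we may choose $i_0$ such that, for every $j$, the entry $s_j(i_0)$ lies in the tail of $s_j$ and differs from all entries of $Q_j$ preceding its tail. By the case of trees, we may make $Z(0),\dots,Z(i_0-1)$ regular. It remains to replace the other entries with a tail.

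- Suppose $Z(i_0)=v(m)$. Then $Q_j(m)=s_j(i_0)$, so $m$ lies in the tail of $Q_j$. In a tail, each entry determines the next. Hence $Q_j(m+i)=s_j(i_0+i)$ for all $i$, and we use $v(m..)$.
- Otherwise, all $s_j(i_0)$ have the same root as $Z(i_0)$. As they lie in tails, we have $s_j(i_0)=\alpha_n(s_j')$ and $Z(i_0)=\alpha_n(Z')$, with $Z';Q_j=s_j'$. By induction $Z'$ may be taken regular, and we use $\alpha_{n..}(Z')$. ∎

**Lemma 6.6.** *Suppose that the $Q_j$ and $t_j$ are generic values of expressions without function variables. Then solvability of the interpolation problem is effectively Presburger in the free number variables.*

*Proof.* Let $\pi$ be a position above which all the $t_j$ have the same labels, and let $d$ be the number of variables bound above $\pi$. Write $\mathrm{Sol}(\pi)$ for solvability of the system $Z[\Uparrow^dQ_j]=t_j|_\pi$. Distinguishing whether $Z$ is a variable, we see that $\mathrm{Sol}(\pi)$ holds iff one of the following does.

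- There is $m$ such that $(\Uparrow^dQ_j)(m)=t_j|_\pi$ for all $j$.
- All $t_j$ have the same non-variable label at $\pi$, and $\mathrm{Sol}(\pi k)$ holds for every child $k$.

By Corollary 4.4, the labels, the number $d$, and the equalities involved are Presburger. Heights are bounded, so unfolding this recursion from the root yields a finite formula. ∎

### 6.3. Separating the unknowns

Assume that all unknowns are nullary, and fix a presentation $P$ of $[\![p]\!]$. An **occurrence** is a place $w$ in $P$ holding a subpresentation $X(L_w)$ with $X$ unknown. Occurrences may be nested.

Add a constant $\bot$ to $S$. A **guess** $g$ sends each occurrence to an element of $U\cup\{\bot\}$. For a part $E$ of $P$, let $E^g$ be the tree or sequence obtained by replacing each outermost occurrence $w$ in $E$ with $g(w)$.

**Proposition 6.7.** *The matching problem has a solution iff some guess $g$ satisfies the following.*

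1. *$P^g=[\![t]\!]$.*
2. *For each unknown $X$, there is $Z_X\in\mathrm G$ such that $Z_X[L_w^g]=g(w)$ for all occurrences $w$ of $X$ with $g(w)\ne\bot$.*

*Proof.* Any instantiation $\theta$ induces, by Proposition 3.2, a map $h\colon\mathrm G\to\mathrm G$ with $h([\![p]\!])=[\![p\theta]\!]$. Write $h(w)$ for the image of the tree presented at $w$. The image $h(E)$ of a part $E$ is obtained by replacing its outermost occurrences $w$ with $h(w)$. For an occurrence $w$ of $X$, we have
$$h(w)=[\![\theta(X)]\!]\,[h(L_w)].$$

Suppose that $\theta$ is a solution. Let $g(w)=h(w)$ if $h(w)\in U$, and $g(w)=\bot$ otherwise. If $w$ is outermost in $P$, then $h(w)$ is a subtree of $[\![t]\!]$, and so lies in $U$. This gives (1).

For (2), take $Z_X=[\![\theta(X)]\!]$. Suppose that $h(w)\in U$, and let $i$ be free in $Z_X$. By (S1) and Lemma 6.4, the entry $h(L_w)(i)$ lies in $U$, and so do all its subtrees. Thus $g$ and $h$ agree on the outermost occurrences in this entry, so that $L_w^g(i)=h(L_w)(i)$. By (S1), $Z_X[L_w^g]=h(w)=g(w)$.

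Conversely, let $g$ satisfy (1) and (2). If $X$ is subject to no equation, take $Z_X=v(0)$. Otherwise we may take $Z_X$ regular by Lemma 6.5, and it contains no $\bot$ by (S2). By Lemma 6.3, there is $\theta$ with $[\![\theta(X)]\!]=Z_X$ for all $X$.

We show that $h(w)=g(w)$ whenever $g(w)\neq\bot$, starting from the innermost occurrences. Let $w$ be such an occurrence of $X$, and let $i$ be free in $Z_X$. Since $g(w)$ contains no $\bot$, neither does $L_w^g(i)$, by (S1) and (S2). The induction hypothesis thus applies to all outermost occurrences in this entry, and gives $L_w^g(i)=h(L_w)(i)$. Hence $h(w)=Z_X[L_w^g]=g(w)$.

Finally, $P^g=[\![t]\!]$ contains no $\bot$, so $h(P)=P^g=[\![t]\!]$. ∎

**Theorem 6.8.** *Matching is decidable when all unknowns are terms.*

*Proof.* Up to their indices, there are finitely many presentations of the kind defining $U$. With indices replaced by number variables, each becomes an expression without function variables. So guesses fall into finitely many families parameterised by numbers.

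In each family, condition (1) of Proposition 6.7 is effectively Presburger by Corollary 4.4, and so is condition (2) by Lemma 6.6. We then decide whether some choice of parameters satisfies both. ∎

**Example 6.9.** Stability of $\beta$-reduction under substitution leads to matching $X[Y\cdot\mathrm{id}]$ against $x[y[\alpha]\cdot\alpha]$. A solution is $X=x[{\Uparrow}\alpha]$, $Y=y[\alpha]$. The theorem allows substitution metavariables such as $\alpha$ in both pattern and target, provided they are not unknowns.

## 7. Matching with one substitution unknown

In this section, we show that Theorem 6.8 fails as soon as one substitution is unknown. We rely on the following result.

**Theorem 7.1** ([Slo81]; see [BW15, Theorem 2.1]). *There is a finitely presented group $\Gamma$ for which the set of words that are non-trivial in some finite quotient of $\Gamma$ is not recursive.*

Adding generators for inverses, we present $\Gamma$ by generators $g_1,\dots,g_k$ and a finite set $R$ of positive relators, in such a way that every element is a positive word. Permutations act on the right, in agreement with "$;$". A permutation of $\mathbb N$ is **finitary** if it moves finitely many numbers. We count the identity as an involution.

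### 7.1. One involution for many permutations

**Lemma 7.2.** *The generic values $s$ of σ-substitutions that satisfy $s;s=\mathrm{id}$ are exactly the finitary involutions of $\mathbb N$.*

*Proof.* By (S2), every entry of such an $s$ is a variable, so $s$ is an involution of $\mathbb N$. It is regular by Lemma 6.3, so there is $c\in\mathbb Z$ with $s(i)=i+c$ for all large $i$. Being an involution forces $c=0$. Conversely, every finitary permutation is regular. ∎

Put $H=4^k$ and $M=2H$. For $1\le\ell\le k$, let $a_\ell=H-2^{2\ell-1}$ and $b_\ell=H-2^{2\ell}$. For an unknown substitution $\Sigma$, define
$$W_\ell(\Sigma)={\Uparrow^{a_\ell}\Sigma}\,;\,{\Uparrow^{b_\ell}\Sigma}\,;\,{\Uparrow^{a_\ell}\Sigma}\,;\,{\Uparrow^{b_\ell}\Sigma}.$$
This is a σ-substitution, since ${\Uparrow}s=v(0)\cdot(s;\uparrow)$. For a positive word $r$, let $W_r(\Sigma)$ be the composite of the $W_\ell(\Sigma)$ along $r$.

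**Lemma 7.3.** *Let $\pi_1,\dots,\pi_k$ be permutations of a finite set $A$. Identify $B=A\times\{0,1\}$ with an initial segment of $\mathbb N$ in any way, and let $\pi_\ell$ act on the first component of $B$. There is a finitary involution $f$ such that each $W_\ell(f)$ sends $qM+H$ to $(q\pi_\ell)M+H$ for all $q\in B$, and fixes all other numbers.*

*Proof.* Let $\gamma_\ell$ be the permutation of $B$ sending $(c,0)$ to $(c,1)$, and $(c,1)$ to $(c\pi_\ell,0)$. Then $\gamma_\ell^2=\pi_\ell$ on $B$. Every cycle is a product of two reflections, so $\gamma_\ell=\beta_{2\ell-1}\beta_{2\ell}$ for some involutions $\beta_1,\dots,\beta_{2k}$ of $B$. Extend these to $\mathbb N$ by the identity.

Let $f$ send $qM+2^u$ to $(q\beta_u)M+2^u$, for $1\le u\le2k$ and $q\in\mathbb N$, and fix all other numbers. This is a finitary involution.

For $0\le a<H$, we have $2^u+a<M$. So $\Uparrow^af$ preserves each residue class modulo $M$. It acts as $\beta_u$ on the class of $2^u+a$, and trivially on all classes not of this form.

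The involutions $\Uparrow^{a_\ell}f$ and $\Uparrow^{b_\ell}f$ can therefore both act non-trivially on a class only if $2^u+a_\ell=2^{u'}+b_\ell$ for some $u,u'$. This says $2^{u'}-2^u=2^{2\ell-1}$, which forces $u=2\ell-1$ and $u'=2\ell$. The class is then that of $H$, and there $W_\ell(f)$ acts as $(\beta_{2\ell-1}\beta_{2\ell})^2=\gamma_\ell^2$. On any other class, $W_\ell(f)$ is the square of an involution, hence trivial. ∎

### 7.2. An undecidable pattern

**Theorem 7.4.** *There is a pattern $p$, with exactly one substitution unknown, for which it is undecidable whether $p$ matches a given target. This holds even for targets whose only metavariable is one nullary $x$.*

*Proof.* Take term unknowns $X,Y_1,\dots,Y_k$ and a substitution unknown $\Sigma$. With the tuples of Notation 2.3, let
$$p=\big\langle\,X,\ X[\Sigma;\Sigma],\ \big(X[W_r(\Sigma)]\big)_{r\in R},\ \big(Y_\ell,\,Y_\ell[W_\ell(\Sigma)]\big)_{1\le\ell\le k}\,\big\rangle.$$

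*The targets.* Consider a word $w=g_{\ell_1}\cdots g_{\ell_n}$, and a tuple $\bar q=(q_0,\dots,q_n)\in\{0,\dots,n\}^{n+1}$ with $q_0\ne q_n$. For each $\ell$, list the pair $(0,0)$, followed by the pairs
$$(q_{j-1}M+H,\ q_jM+H)\qquad\text{for all } j \text{ with }\ell_j=\ell.$$
Let $u_\ell$ and $u'_\ell$ be the tuples of variables given by the first and second components of this list. Put
$$t_{w,\bar q}=\big\langle\,x,\ x,\ (x)_{r\in R},\ (u_\ell,\,u_\ell')_{1\le\ell\le k}\,\big\rangle.$$

Tuples are injective, so any solution has $X\equiv x$ and $Y_\ell\equiv u_\ell$. Moreover, $x[s]\equiv x$ holds iff $[\![s]\!]=\mathrm{id}$, because the entries of $[\![s]\!]$ are the children of the root of $[\![x[s]]\!]$. Tuples also commute with substitution. By Lemma 7.2, $p$ therefore matches $t_{w,\bar q}$ iff there is a finitary involution $f$ such that:

1. $W_r(f)=\mathrm{id}$ for all $r\in R$;
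2. for each $\ell$, the permutation $W_\ell(f)$ sends the first component of each listed pair to the second.

We claim that $w$ is non-trivial in some finite quotient of $\Gamma$ iff $p$ matches $t_{w,\bar q}$ for some $\bar q$.

*From a match to a quotient.* The permutations $W_\ell(f)$ are finitary, so they generate a finite group. By (1), it is a quotient of $\Gamma$. By (2), the image of $w$ sends $q_0M+H$ to $q_nM+H$, and is thus non-trivial.

*From a quotient to a match.* Let $A$ be a finite quotient in which $w\ne1$, and let $\pi_\ell$ be right multiplication by $g_\ell$. Let $c_j\in A$ be the image of the prefix of $w$ of length $j$. Number $B=A\times\{0,1\}$ so that the elements $(c_j,0)$ receive numbers $q_j\le n$. Then $q_0\ne q_n$.

Take $f$ from Lemma 7.3. Condition (1) holds because the $\pi_\ell$ satisfy the relators. Condition (2) holds because $c_{j-1}\pi_{\ell_j}=c_j$, and because $0$ is fixed. This proves the claim.

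For each $w$ there are finitely many $\bar q$. An algorithm recognising the instances of $p$ would thus contradict Theorem 7.1. ∎

**Remark 7.5.** It does not help to accept arbitrary sequences of trees as values for $\Sigma$. Such solutions correspond to arbitrary involutions $f$. Lemma 7.3 holds for countable $A$ once the word "finitary" is dropped, since an infinite cycle is also a product of two reflections. The same proof then shows that some $t_{w,\bar q}$ is matched iff $w\ne1$ in $\Gamma$. One may take for $\Gamma$ any finitely presented group with undecidable word problem, which exists by the Novikov–Boone theorem.

## 8. Conclusion

We have shown that substitution identities for De Bruijn terms can be decided uniformly, including those with symbolic indices, renamings, and variadic binders. The procedure reduces them to linear arithmetic with uninterpreted functions, and extends to hypotheses built from renamings.

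For matching, the answer depends on the unknowns. Term unknowns can always be found when they exist. One unknown substitution rules out any complete, terminating tactic, even for a single fixed pattern.

Our undecidable pattern composes its unknown substitution with itself, and we leave open the case of patterns in which unknown substitutions are never composed with one another. We have not treated the simply-typed algebras of [HHLM24, §7], and our proofs have not been mechanised.
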